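\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\ko}{\mathcal O}
\newcommand{\kr}{\mathcal R}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\kz}{\mathcal Z}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IH}{\mathbb H}
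\newcommand{\T}{\mathbf T}
\newcommand{\M}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathfrak M}}
\newcommand{\Msm}{\overline{\mathfrak M}^{\mathrm{sm}}}
\newcommand{\N}{\mathfrak N}
\newcommand{\Nbar}{\overline{\mathfrak N}}
\newcommand{\reg}{\mathrm{reg}}

\title[Degenerate Kodaira fibrations]{Smoothings and deformations of degenerate Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29; 14J10, 14D06}

\begin{document}

\begin{abstract}
We prove that every smoothing of a stable limit of Kodaira fibrations is a Kodaira fibration. Thus these surfaces and their limits fill out connected components of the moduli space of smoothable stable surfaces. After a finite \'etale cover, every double \'etale Kodaira fibration gives a smooth connected component of the moduli stack of all stable surfaces. Without the cover this fails, even for double covers of a product of curves.
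\end{abstract}

\maketitle

\section*{Introduction}

The moduli space $\M$ of surfaces of general type is an open subset of the moduli space $\Mbar$ of stable surfaces of Koll\'ar and Shepherd-Barron \cite{KSB,Kol}. We denote its closure by $\Msm$. Two things can happen at the boundary that do not happen for curves. The closures of different components of $\M$ may meet, and a limit of smooth surfaces may deform to surfaces outside $\Msm$. To exclude both one has to control all deformations of all limits. This has been done for products \cite{vO,BHPS} and for some surfaces isogenous to a product \cite{Liu}.

Rollenske \cite{Rol} studied the problem for very simple Galois Kodaira fibrations. These are Galois covers of a product $C\times C$ branched along disjoint graphs of automorphisms, and they form connected components of $\M$ by work of Catanese and Rollenske \cite{CR}. The main theorem of \cite{Rol} states that the closure of such a component is a connected component of $\Mbar$, provided that every degenerate cover $\psi\colon X\to Y$ satisfies
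\[
\Ext^i(\Omega_Y,\psi_*\ko_X/\ko_Y)=0\qquad(i=0,1).
\]
A corollary states that the conclusion holds for all cyclic covers. Later Patakfalvi \cite{Pat} proved that a fibration of a stable variety extends to all small deformations if it is a stable family over a stable base. In general a limit of Kodaira fibrations is only a twisted family in the sense of Abramovich and Vistoli \cite{AV00,AV02}, and his theorem does not apply to it.

Our first result concerns arbitrary Kodaira fibrations and needs no hypothesis on their limits.

\begin{intro}\label{A}
Let $X$ be a stable limit of Kodaira fibrations with base genus $b$ and fibre genus $g$. Then every normal stable surface sufficiently close to $X$ in $\Mbar$ is a Kodaira fibration with the same genera. It is very simple if $X$ is a limit of very simple Kodaira fibrations.

In particular, the closure of the locus of Kodaira fibrations is a union of connected components of $\Msm$, and so is the closure of the locus of very simple ones.
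\end{intro}

Here and below covers are not assumed to be Galois. The main step is Theorem \ref{persist}: a map from a stable surface onto a stable curve, with connected one-dimensional fibres, extends to every smoothing.

We then turn to the whole space $\Mbar$ and to its scheme structure. Theorem \ref{untwisted} shows that the moduli stack is smooth at every limit in which the cover has no ramification besides that over the graphs, whether or not the above groups vanish. This situation can always be reached by an \'etale cover.

\begin{intro}\label{B}
Every double \'etale Kodaira fibration has a connected finite \'etale cover $S'$ such that the connected component of the moduli stack of stable surfaces containing $S'$ is smooth. In particular, the closure of the component of $\M$ containing $S'$ is a connected component of $\Mbar$.
\end{intro}

One would like to omit the cover in Theorem \ref{B}. This is impossible, because both phenomena mentioned at the beginning occur.

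\begin{intro}\label{C}
\leavevmode
\begin{enumerate}
\item There is a very simple Kodaira fibration $S\to C\times C$ of degree $2$, with $C$ of genus $5$, such that the closure of its component of $\M$ meets an irreducible component of $\Mbar$ whose general member is not smoothable.
\item For every $n$ there is a stable surface lying in the closures of $n$ distinct connected components of $\M$, all consisting of very simple Kodaira fibrations with cyclic Galois group.
\end{enumerate}
\end{intro}

Hence in Theorem \ref{A} one can neither replace $\Msm$ by $\Mbar$ nor treat the components of $\M$ one at a time. Theorem \ref{C} also shows that the corollary on cyclic covers in \cite{Rol} is incorrect. The description of the limits in \cite[\S2.3]{Rol} takes the degenerate cover to be \'etale near the degenerate cusps of $Y$, whereas it may ramify along the double curves; see Remark \ref{error}.

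Section \ref{prep} collects preliminaries and Section \ref{degen} describes the limits. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{smoothings}, \ref{defo} and \ref{examples} respectively.

\section{Preparations}\label{prep}

\subsection{Families of stable surfaces and curves}
We work over $\IC$. By $(\Delta,0)$ we denote a smooth pointed curve with local parameter $t$, and we put $\Delta^*=\Delta\setminus\{0\}$. We shrink $\Delta$ freely, to a small disc in topological arguments. Base change always means finite base change. The fibres of $\kx\to\Delta$ are written $X_t$, the smooth locus of $X$ is $X^{\reg}$, and $e$ is the topological Euler number.

A family of stable surfaces over $\Delta$ is a flat projective morphism with slc fibres such that $K_{\kx/\Delta}$ is $\IQ$-Cartier and relatively ample. We use the following standard facts \cite{KSB,Kol}. The numbers $K^2$ and $\chi(\ko)$ are constant in such a family, and stable limits are unique. In a flat projective family with $K_{\kx/\Delta}$ $\IQ$-Cartier, stability of the fibres is an open condition. If $\kx$ is normal and $(\kx,X_0)$ is lc, then $X_0$ is slc.

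We also use an elementary observation:
\begin{equation}\label{ample}
\text{$A$ nef and $\pi$-ample, $L$ ample}\quad\Longrightarrow\quad\text{$A+\pi^*L$ ample.}
\end{equation}
Indeed $A+\pi^*L$ is a convex combination of $A$ and $A+N\pi^*L$ with $N\gg0$.

For a family of stable curves, the relative dualising sheaf and the Hodge bundle are nef. The coarse moduli space $\overline M_g$ carries an ample class $\kappa$ whose degree on a family of stable curves $X\to C$ over a smooth projective curve is $K_{X/C}^2$. For these facts see \cite[Chapter XIV]{ACG} and \cite{Fuj,Pat}.

\subsection{Two lemmas on one-parameter families}
Let $Z$ be smooth and $D\subset Z$ a simple normal crossing divisor. De Jong and Oort \cite{dJO} proved that a family of stable curves of locally constant topological type over $Z\setminus D$ extends to $Z$ if it extends over the generic points of $D$. We need the following consequence.

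\begin{lem}\label{extend}
Suppose that near a point $z\in Z_0$ the morphism $\kz\to\Delta$ is smooth or \'etale locally of the form $\{xy=t^m\}\times\mathbb A^r$. Then the classifying map of a family of smooth $n$-pointed curves of genus $g\geq2$ over $\kz\setminus Z_0$ extends at $z$ to a morphism to $\overline M_{g,n}$.
\end{lem}

\begin{proof}
By Zariski's main theorem, we may replace the normal source by a finite cover and compose with a finite morphism of the target. The substitution $t=s^N$, respectively $(x,y,t)=(u^{mN},v^{mN},u^Nv^N)$, makes the source smooth with normal crossing boundary. For $N$ sufficiently divisible the family has stable reduction at the generic points of the boundary. Attach a fixed elliptic tail at each marked point. Since clutching morphisms are finite, the claim follows from \cite{dJO}.
\end{proof}

A subspace of $H^1(\,\cdot\,,\IR)$ is called isotropic if the cup product vanishes on it.

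\begin{lem}\label{iso}
\leavevmode
\begin{enumerate}
\item If $C_0$ is a stable curve of genus $b$, then $H^1(C_0,\IR)$ contains an isotropic subspace of dimension $b$.
\item If $\kz$ is normal and $\kz\to\Delta$ is flat and projective with reduced connected fibres, then $H^1(Z_0,\IR)=H^1(\kz,\IR)\to H^1(Z_t,\IR)$ is injective.
\item On a projective manifold, the $(1,0)$-parts $\omega_k$ of a basis $\theta_k$ of an isotropic subspace are linearly independent over $\IC$ and satisfy $\omega_k\wedge\omega_l=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose a Lagrangian subspace for each component of the normalisation, and take the preimage of their sum.

For (ii), normality implies that $\pi_1(\kz\setminus Z_0)\to\pi_1(\kz)$ is onto. The source is generated by $\pi_1(Z_t)$ and a loop in a section through $Z_0^{\reg}$. This loop is trivial in $\kz$, so $\pi_1(Z_t)\to\pi_1(\kz)$ is onto.

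In (iii), $\omega_k\wedge\omega_l$ is the $(2,0)$-part of $\theta_k\cup\theta_l$. If $\sum c_k\omega_k=0$, then $\theta=\sum c_k\theta_k$ has type $(0,1)$ and $\theta\cup\bar\theta=0$. So $\theta=0$ by the Hodge--Riemann relations.
\end{proof}

\subsection{Kodaira fibrations}\label{kodaira}

\begin{defin}
A \emph{Kodaira fibration} is a smooth, non-isotrivial morphism $f\colon S\to C$ with connected fibres from a projective surface to a smooth curve. A \emph{double \'etale Kodaira fibration} is a finite map $\psi=(f_1,f_2)\colon S\to C_1\times C_2$ such that both $f_i$ are Kodaira fibrations and the branch curve $B$ is smooth and \'etale over both factors. It is \emph{very simple} if $C_1=C_2=C$ and $B$ is the disjoint union of the graphs of the elements of a set $\ks\subset\Aut(C)$.
\end{defin}

The base genus $b$ and the fibre genus $g$ of a Kodaira fibration are at least $2$, and $e(S)=4(b-1)(g-1)$. A smooth fibration of genus $g\geq 2$ is non-isotrivial if and only if $K_{S/C}^2=K_S^2-2e(S)$ is positive. Kodaira fibrations with given $b$ and $g$ form a union of connected components of $\M$ \cite{JY,Kot}.

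In the very simple case we identify the two factors so that $\mathrm{id}\in\ks$, and we let $H$ be the group generated by $\ks$. Let $\N_S\subset\M$ be the set of surfaces obtained by deforming $(C,H)$ and carrying the cover along. By \cite[Theorem 6.5]{CR} it is an irreducible connected component of $\M$, of dimension
\[
d_S=\dim H^1(C,\kt_C)^H .
\]
We write $\Nbar_S$ for its closure in $\Mbar$.

\section{Degenerations}\label{degen}

\subsection{Arbitrary Kodaira fibrations}
The following description is essentially due to Abramovich and Vistoli \cite{AV00,AV02}; compare the introduction of \cite{Pat}.

\begin{prop}\label{limit}
Let $\kx^*\to\kc^*\to\Delta^*$ be a family of Kodaira fibrations. After base change it extends to a morphism $\kx\to\kc$ between the stable models, and the classifying map extends to a morphism $\mu\colon\kc\to\overline M_g$. Moreover:
\begin{enumerate}
\item The map $f\colon X_0\to C_0$ has connected one-dimensional fibres. Over $C_0^{\reg}$ it is a family of stable curves classified by $\mu$.
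\item We have $f(X_0^{\reg})\subset C_0^{\reg}$ and $e(X_0^{\reg})=12\chi(\ko_{X_0})-K_{X_0}^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kc$ be the stable model of $\kc^*$. The morphism $\mu$ exists by Lemma \ref{extend}, and it is a family of stable maps. The stack of twisted stable maps to $\overline{\mathcal M}_g$ is proper and maps to the separated stack of stable maps to $\overline M_g$ \cite[Theorem 1.4.1]{AV02}. So after base change $\mu$ is induced by a family of stable curves $\mathscr X\to\mathscr C$ extending $\kx^*$, where $\mathscr C$ is a twisted curve with coarse space $\kc$. The stack $\mathscr C$ differs from $\kc$ only at the nodes of $C_0$. There it is the quotient of $\{uv=t^k\}$ by a cyclic group preserving the branches.

Let $\kx$ be the coarse space of $\mathscr X$. At a node of a fibre, $\mathscr X\to\mathscr C$ has an equation $xy=\phi$ with $\phi$ invertible for $t\neq0$. Hence $(\mathscr X,\mathscr X_0)$ is toroidal. Since $\mathscr X\to\kx$ is an isomorphism in codimension one, $(\kx,X_0)$ is lc. The divisor $K_{\kx/\kc}$ is nef over $\Delta$ and ample over $\kc$, so $K_{\kx/\Delta}$ is relatively ample by \eqref{ample}. Thus $\kx$ is the stable model, and (i) holds.

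At each point over a node of $C_0$ the surface $X_0$ has at least two branches. Over $C_0^{\reg}$ the function $\phi$ is a unit times a positive power of $t$, so $X_0$ is singular exactly at the nodes of the fibres. The smooth locus of a stable curve of genus $g$ has Euler number $2-2g$. Therefore $e(X_0^{\reg})=(2-2b)(2-2g)=e(X_t)$, and (ii) follows from Noether's formula for $X_t$.
\end{proof}

\subsection{Very simple Kodaira fibrations}\label{verysimple}
Let $\kx^*\to\kc^*\times_{\Delta^*}\kc^*$ be a family of very simple Kodaira fibrations, and let $\kc$ be the stable model of $\kc^*$ with its action of $H$. We recall the modification of $\kc\times_\Delta\kc$ constructed in \cite[\S2.2]{Rol}.

An element of $H$ without fixed points on the general fibre can fix only nodes of $C_0$. At such a node it acts by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ with $\zeta\neq1$. Both statements follow by linearising the action. In particular, the graphs of the elements of $\ks$ meet only at points $(p,\sigma p)$, with $p$ a node and $\sigma\in\ks$.

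Given any point of this form, choose coordinates $x_1y_1=t^m$ at $p$ which linearise the stabiliser. Transport them by $\sigma$ to coordinates $x_2,y_2$ at $\sigma p$, and replace a neighbourhood of $(p,\sigma p)$ by the closure of the graph of
\[
\lambda=x_2/x_1=y_1/y_2 .
\]
Doing this at all such points gives a small modification $\ky\to\kc\times_\Delta\kc$. Each exceptional curve $E$ is a $\IP^1$ with coordinate $\lambda$, and is covered by the two charts
\begin{equation}\label{charts}
x_1y_2\lambda=t^m,\qquad x_2y_1\lambda^{-1}=t^m .
\end{equation}
The graphs through $(p,\sigma p)$ become divisors $\lambda=\zeta$ for distinct roots of unity $\zeta$. Hence both projections $\ky\to\kc$ are families of nodal curves, and the strict transform $\kb$ of the graphs is a disjoint union of sections in the smooth locus of either projection. The pair $(\ky,Y_0+\kb)$ is toroidal.

On any space over $\kc\times_\Delta\kc$ we write $L_i$ for the pullback of $K_{\kc/\Delta}$ from the $i$th factor. Then $K_{\ky/\Delta}=L_1+L_2$ and $\kb|_{\kb}=-L_i|_{\kb}$.

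Let $\psi\colon\hat\kx\to\ky$ be the normalisation of $\ky$ in $\kx^*$. It is \'etale outside $Y_0+\kb$, so it is locally a finite toric morphism. After base change $\hat X_0$ is reduced, by Abhyankar's lemma, and we always assume this. The irreducible components of $\psi^{-1}(\kb)$ are disjoint. Let $\kr_j$ be those with ramification index $e_j\geq2$, let $R_j=\kr_j\cap\hat X_0$, and put $\kr=\sum(e_j-1)\kr_j$. The connected components of $\psi^{-1}(E)$ are irreducible, being locally toric strata.

\begin{prop}\label{model}
The stable model $\kx$ is obtained from $\hat\kx$ by contracting the components of the curves $\psi^{-1}(E)$ which do not meet $\kr$. We have $K_{\kx/\Delta}=L_1+L_2+\kr$. If $\psi$ is Galois, then $\kx=\hat\kx$.
\end{prop}

\begin{proof}
The contraction exists: near these curves replace $\hat\kx$ by the normalisation of $\kc\times_\Delta\kc$ in $\kx^*$. The formula for the canonical divisor holds on $\hat\kx$ by the Hurwitz formula, and hence on $\kx$. The contraction is small and crepant, so $(\kx,X_0)$ is lc.

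Near $\kr_j$ we have $e_j\kr_j=\psi^*\kb$. A curve $\Gamma\subset R_j$ therefore has $\kr\cdot\Gamma=-(1-1/e_j)L_i\cdot\Gamma$ for $i=1,2$. Every other irreducible curve in $X_0$ meets $\kr$ non-negatively. So $\kr+\frac12(L_1+L_2)$ is nef on $X_0$. By construction it is ample over $C_0\times C_0$, and \eqref{ample} shows that $K_{X_0}$ is ample. In the Galois case nothing is contracted, because every $E$ meets $\kb$.
\end{proof}

By purity $\psi$ is \'etale over $Y_0^{\reg}\setminus\kb$. Purity does not apply along the double curves of $Y_0$, where $\ky$ is usually singular.

\begin{defin}
The degeneration is \emph{untwisted} if $\psi$ is \'etale over $\ky\setminus\kb$.
\end{defin}

\section{Smoothings of the degenerations}\label{smoothings}

\subsection{Extending a fibration}
Catanese \cite{Cat} used isotropic subspaces to show that irrational pencils on smooth varieties are topological. We use the same idea to find a pencil on the general fibre of a smoothing. The main work is to identify its limit.

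\begin{theo}\label{persist}
Let $\kx\to\Delta$ be a family of stable surfaces with normal general fibre. Let $f\colon X_0\to C_0$ be a surjective morphism onto a stable curve of genus $b\geq2$, with connected one-dimensional fibres. Then after base change there are a smoothing $\kc'\to\Delta$ of $C_0$ and a morphism $h\colon\kx\to\kc'$ with connected fibres which extends $f$.
\end{theo}

\begin{proof}
\emph{Step 1: a pencil on the general fibre.}
Let $U\subset H^1(C_0,\IR)$ be isotropic of dimension $b$, and let $\tilde X_t$ be a resolution of $X_t$ for $t\neq 0$. The maps
\[
H^1(C_0,\IR)\to H^1(X_0,\IR)\to H^1(X_t,\IR)\to H^1(\tilde X_t,\IR)
\]
are injective. For the outer two this holds because the fibres are connected. For the middle one it is Lemma \ref{iso}(ii), as $\kx$ is normal.

By Lemma \ref{iso}(iii) and the Castelnuovo--de Franchis theorem, there is a morphism $h_t\colon\tilde X_t\to C'_t$ with connected fibres onto a smooth curve of genus $b'\geq b$ such that
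\begin{equation}\label{contain}
U\subset h_t^*H^1(C'_t,\IR).
\end{equation}
Exceptional curves over lc surface singularities have genus at most one, so $h_t$ factors through $X_t$.

The pairs consisting of a fibre of $\kx$ and a map to a curve are parametrised by countably many varieties. So after base change there is a morphism $h\colon\kx\setminus X_0\to\kc'$ over $\Delta$ which agrees with $h_t$ for uncountably many small $t$. We may take $\kc'\to\Delta$ to be a family of stable curves. By topological local triviality over $\Delta^*$, \eqref{contain} holds for the restriction of $h$ to every nearby fibre.

Outside a finite set $\Sigma\subset X_0$, the family $\kx\to\Delta$ is, along $X_0$, smooth or of the form $\{xy=t^m\}\times\mathbb A^1$. Apply Lemma \ref{extend} to the pointed curves $(C'_t,h(x))$, $x\in X_t$. Since $\kc'\to\overline M_{b',1}\times\Delta$ is finite, $h$ extends to $\kx\setminus\Sigma$.

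\emph{Step 2: $h$ contracts the general fibres of $f$.}
Let $c$ be a general point of a component of $C_0$, with local coordinate $z$. The fibre $F=f^{-1}(c)$ avoids $\Sigma$. It is smooth in $X_0^{\reg}$ and transverse to the double curves.

Extend $z\circ f$ to a $C^\infty$ function on a neighbourhood of $F$ in $\kx$, holomorphic near the nodes of $F$. At such a node the extension can be taken as the coordinate on the factor $\mathbb A^1$. Its zero set therefore cuts out closed oriented real surfaces $F_t\subset X_t$ for small $t\ne0$. They are homologous to $F$ in a neighbourhood which avoids $\Sigma$ and retracts onto $F$.

The classes in $U$ vanish on $F$, hence on $F_t$. By \eqref{contain} there are $\theta,\eta\in H^1(C'_t,\IR)$ with $h^*\theta\in U$ and $\int\theta\cup\eta=1$. Thus
\[
\deg(F_t\to C'_t)=\int_{F_t}h^*\theta\cup h^*\eta=0 .
\]
It follows that $h^*K_{\kc'/\Delta}\cdot F=0$. Since $F$ is connected, $h(F)$ is a point.

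\emph{Step 3: $h|_{X_0}$ factors through $f$.}
By Step 2 there is a morphism $\varphi$ from the normalisation of $C_0$ to $C'_0$ with $h=\varphi\circ f$ on a dense open subset of $X_0$. Let $p$ be a node of $C_0$. The preimage of a small neighbourhood of $p$ is connected, and each of its irreducible components lies over exactly one of the two branches at $p$. As $X_0$ is $S_2$, this preimage is connected in codimension one. So two components lying over different branches meet along a curve. Evaluating $h$ at a general point of this curve shows that $\varphi$ takes the same value at the two points over $p$. Hence $\varphi$ is a morphism $C_0\to C'_0$, and $h=\varphi\circ f$ on $X_0\setminus\Sigma$.

\emph{Step 4: $h$ is a morphism.}
Let $x\in\Sigma$, and take $\Delta$ affine. Choose an effective ample Cartier divisor $A\subset\kc'$ not containing $\varphi(f(x))$. If the closure of the divisor $h^{-1}(A)$ contained $x$, it would meet the Cartier divisor $X_0$ in at least a curve through $x$. This curve would be mapped into $A$ by $\varphi\circ f$, which is absurd. So $h$ maps a punctured neighbourhood of $x$ to the affine variety $\kc'\setminus A$. It extends over $x$ because $\kx$ is normal.

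\emph{Step 5: $\varphi$ is an isomorphism.}
Since $\kc'$ is normal, all fibres of $h$ are connected. Hence $\varphi$ is surjective with connected fibres. Nodal curves are seminormal, so $\varphi_*\ko_{C_0}=\ko_{C'_0}$ and
\[
b=b'+h^0(R^1\varphi_*\ko_{C_0}).
\]
As $b'\geq b$, we get $R^1\varphi_*\ko_{C_0}=0$. A one-dimensional fibre of $\varphi$ would then be a tree of rational curves. It would meet the rest of $C_0$ in at most two points, because $C'_0$ has at most two branches at each point. This contradicts the stability of $C_0$. So $\varphi$ is finite, hence an isomorphism.
\end{proof}

\subsection{Smoothness of the extended fibration}
The next lemma is a form of the minimising property of stable models; see \cite{Tan,WX} for related statements. We include the proof of the version we need.

\begin{lem}\label{CM}
Let $h\colon X\to C$ be a fibration of genus $g\geq2$ from a normal projective surface to a smooth curve, with classifying map $\mu\colon C\to\overline M_g$. Assume that $K_X$ is $\IQ$-Cartier and $h$-ample. Then $K_{X/C}^2\geq\deg\mu^*\kappa$. If equality holds, then $h$ is a family of stable curves.
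\end{lem}

\begin{proof}
Let $C'\to C$ be a cover of degree $n$ over which there is a stable model $X^s\to C'$. Let $X'$ be the normalisation of the Cohen--Macaulay surface $X\times_CC'$, and let $W$ be the minimal resolution of $X'$. Then $W$ maps to $X$ and to $X^s$. Let $A$ and $A'$ be the pullbacks to $W$ of $K_{X/C}$ and $K_{X^s/C'}$.

Write $A=K_{W/C'}+Z_1$, where $Z_1$ is vertical and pushes forward to the conductor on $X'$. Since $K_W$ is nef over $X'$, the negativity lemma gives $Z_1\geq0$. Since $X^s$ has canonical singularities, $K_{W/C'}=A'+Z_2$ with $Z_2\geq0$ vertical. Put $Z=Z_1+Z_2$. Both $A$ and $A'$ are nef over $C'$, so
\[
n\,(K_{X/C}^2-\deg\mu^*\kappa)=A^2-A'^2=Z\cdot(A+A')\geq0 .
\]

In case of equality $Z\cdot A=Z\cdot A'=0$, and so $Z^2=0$. By Zariski's lemma $Z$ is a non-negative combination of full fibres, and $Z\cdot A=0$ forces $Z=0$. Thus $X\times_CC'$ is normal and $A=A'$. Both $X\times_CC'$ and $X^s$ are then the relative ample model of $A$, so they are isomorphic.
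\end{proof}

\begin{prop}\label{smoothing}
Let $X_0$ be a stable limit of Kodaira fibrations with genera $b$ and $g$. Let $\kx\to\Delta$ be any family of stable surfaces with central fibre $X_0$ and normal general fibre. Then after base change the map $f\colon X_0\to C_0$ of Proposition \ref{limit} extends to $h\colon\kx\to\kc'$, and $h_t$ is a Kodaira fibration with genera $b$ and $g$ for small $t\neq0$.
\end{prop}

\begin{proof}
The extension exists by Theorem \ref{persist}. Let $\mu_0\colon C_0\to\overline M_g$ be the map given by Proposition \ref{limit}. Computing in the original family of Kodaira fibrations, we find
\[
\deg\mu_0^*\kappa=K_{X_0}^2-8(b-1)(g-1)>0 .
\]

By the fibrewise criterion for flatness, $h$ is a family of stable curves of genus $g$ over a neighbourhood of $C_0^{\reg}$ in $\kc'$. So the classifying map $\mu'\colon\kc'\dashrightarrow\overline M_g$ agrees with $\mu_0$ on $C_0^{\reg}$. Resolve its indeterminacies. The new components of the central fibre have non-negative $\kappa$-degree, whence
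\[
\deg\mu_t'^{\,*}\kappa\geq\deg\mu_0^*\kappa=K_{X_t}^2-8(b-1)(g-1)=K_{X_t/C'_t}^2 .
\]
By Lemma \ref{CM}, $h_t$ is a family of stable curves.

The minimal resolution $\tilde X_t$ is therefore a semistable fibration with the same $K^2$ and $\chi(\ko)$ as the original surfaces. By Noether's formula $e(\tilde X_t)=4(b-1)(g-1)$. The difference of these two numbers is the number of nodes in the fibres, so $h_t$ is smooth. It is not isotrivial because $K^2_{X_t/C'_t}>0$.
\end{proof}

\begin{prop}\label{smoothingvs}
If moreover $X_0$ is a limit of very simple Kodaira fibrations, then $X_t$ is very simple for small $t\neq0$.
\end{prop}

\begin{proof}
Both maps $f_i\colon X_0\to C_0$ extend to morphisms $h_i\colon\kx\to\kc_i$ which are Kodaira fibrations on $X_t$. The two fibrations are distinct because $L_1\cdot L_2>0$. Their fibres are irreducible, so $(h_1,h_2)$ is finite on $X_t$.

The wedge product defines a section of the $\IQ$-Cartier divisorial sheaf $\omega_{\kx/\Delta}(-h_1^*K_{\kc_1/\Delta}-h_2^*K_{\kc_2/\Delta})$. Its divisor $\kr'$ is the ramification divisor on $X_t$. A power of the section is a section of a line bundle, and its restriction to the reduced surface $X_0$ is determined by $f_1$ and $f_2$. Comparing with the original family, we see from Proposition \ref{model} that $\operatorname{Supp}\kr'\cap X_0=\bigcup R_j$.

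Let $\mathcal D$ be the normalisation of a component of $\kr'$. After base change we may assume that all such $\mathcal D$ have connected fibres over $\Delta$. Then $D_0$ maps to a single $R_j$. So the maps $a_i\colon\mathcal D\to\kc_i$ satisfy $a_2=\sigma\circ a_1$ pointwise on $D_0$, for some $\sigma\in\ks$. They are non-constant on $D_0$, hence surjective.

Let $\theta_1,\dots,\theta_b$ be a basis of an isotropic subspace of $H^1(C_0,\IR)$. Specialise the $\sigma^*\theta_k$ to $C_{1,t}$ and the $\theta_k$ to $C_{2,t}$. They have the same pullbacks to $D_t$, because $\mathcal D$ retracts onto $D_0$. By Lemma \ref{iso} their $(1,0)$-parts are bases of the holomorphic forms on $C_{1,t}$ and $C_{2,t}$, again with the same pullbacks to $D_t$.

If $\omega_1,\dots,\omega_b$ is a basis of the holomorphic forms on a curve, then the functions $\omega_k/\omega_1$ and $d(\omega_2/\omega_1)/\omega_1$ generate its function field; the last one is needed only for hyperelliptic curves. So $C_{1,t}$ and $C_{2,t}$ define the same subfield of $\IC(D_t)$. In other words, over $\Delta^*$ the image of $\mathcal D$ is the graph of an isomorphism. This isomorphism extends to the stable models, and it specialises to $\sigma$.

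Every $\sigma\in\ks$ arises in this way. Its extension is unique, since the scheme of isomorphisms between stable curves is unramified. Identify $\kc_1$ with $\kc_2$ by the extension of the identity. The branch curve of $X_t$ is then the union of the graphs of the extended elements of $\ks$. For $\sigma\neq\sigma'$, the automorphism $\sigma^{-1}\sigma'$ fixes only nodes of $C_0$ and acts there by $(\zeta x,\zeta^{-1}y)$ with $\zeta\ne1$. So it has no fixed point on the smooth fibres, and the graphs are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $K^2$ and $\chi(\ko)$. The normal stable surfaces which are not Kodaira fibrations with genera $b$ and $g$ form a constructible subset of $\Mbar$. If $X$ were in its closure, then $X$ would be the central fibre of a one-parameter family with general fibre in this subset. This contradicts Proposition \ref{smoothing}. The very simple case follows in the same way from Proposition \ref{smoothingvs}. Since $\M$ is dense in $\Msm$ and consists of normal surfaces, the two closures are open in $\Msm$.
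\end{proof}

\section{Deformations and smooth components of the moduli stack}\label{defo}

\subsection{Untwisted degenerations}
In this subsection $(f_1,f_2)\colon X\to C_1\times C_2$ is either a double \'etale Kodaira fibration or the central fibre of an untwisted degeneration. In the second case $C_1=C_2=C_0$. In both cases the $R_j$ are the ramification curves, with indices $e_j$, and $L_i=f_i^*\omega_{C_i}$.

Away from the $R_j$, the surface $X$ is locally \'etale over $C_1\times C_2$ or over $Y_0$; note that a curve contracted in Proposition \ref{model} is \'etale over $E$, hence isomorphic to it. Along $R_j$, the surface is locally $R_j\times\mathbb A^1$ and the cover is $z\mapsto z^{e_j}$. Consequently the $f_i$ are families of stable curves, and the maps $R_j\to C_i$ are \'etale. The singularities of $X$ are of the types
\begin{equation}\label{sing}
xy=0,\qquad xyz=0,\qquad x_1y_1=x_2y_2=0 .
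\end{equation}
So the tangent space of the moduli stack at $X$ is $\T^1_X=\Ext^1(\Omega_X,\ko_X)$.

As in \cite{Rol}, we compare deformations of $X$ with deformations of the curves, using the negativity of the ramification divisor. We avoid the deformations of $Y_0$. Step 1 below is the argument of \cite{Pat} in our setting.

\begin{prop}\label{tangent}
The space $\T^1_X$ embeds in the space of pairs $(\xi_1,\xi_2)\in\T^1_{C_1}\oplus\T^1_{C_2}$ whose pullbacks to $\T^1_{R_j}$ agree for every $j$.
\end{prop}

\begin{proof}
\emph{Step 1: the map.}
Since $f_i$ is flat and $f_{i*}\ko_X=\ko_{C_i}$, there is an exact sequence
\[
0\to\T^1_{C_i}\to\Ext^1(f_i^*\Omega_{C_i},\ko_X)\to H^0(\kt_{C_i}\otimes R^1f_{i*}\ko_X).
\]
The tangent sheaf $\kt_{C_i}$ is the direct image of an anti-ample line bundle on the normalisation of $C_i$. The vector bundle $R^1f_{i*}\ko_X$ has nef dual. So the last term vanishes, and $df_i$ induces a map $\T^1_X\to\T^1_{C_i}$, $\xi\mapsto\xi_i$.

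\emph{Step 2: the image.}
Represent $\xi$ by an extension of $\Omega_X$ by $\ko_X$. It remains exact on $R_j$, because the local equation $z$ is not a zero divisor on $\Omega_X$. Pulling it back along
\[
\Omega_{R_j}\cong f_i^*\Omega_{C_i}|_{R_j}\xrightarrow{\ df_i\ }\Omega_X|_{R_j}
\]
gives the image of $\xi_i$ in $\T^1_{R_j}$. Locally $f_2\equiv\sigma\circ f_1$ modulo $z^2$, where $\sigma$ is the local isomorphism whose graph is the branch curve. So the displayed map is the same for $i=1$ and $i=2$.

\emph{Step 3: injectivity.}
Suppose that $\xi_1=\xi_2=0$. At a general point of each double curve one of the $f_i$ is smooth, so the image of $\xi$ in $\mathcal Ext^1(\Omega_X,\ko_X)$ vanishes there. For the singularities \eqref{sing} this sheaf is, respectively,
\[
\ko/(x,y),\qquad\ko/(xy,yz,zx),\qquad\ko/(x_1,y_1)\oplus\ko/(x_2,y_2).
\]
It has no nonzero sections with finite support. Hence $\xi\in H^1(\kt_X)$, and $\xi$ maps to zero in $H^1(f_i^*\kt_{C_i})$ for $i=1,2$.

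Let $\nu\colon\bar X\to X$ be the normalisation. It is smooth, and its conductor $\bar D$ is a normal crossing divisor. The differentials of the $f_i$ give inclusions
\[
\kt_X\ \subset\ \mathcal F=\nu_*\kt_{\bar X}(-\log\bar D)\ \subset\ \mathcal G=\nu_*\nu^*(L_1^{-1}\oplus L_2^{-1}).
\]
The composite factors through $\bigoplus f_i^*\kt_{C_i}$, so $\xi$ maps to zero in $H^1(\mathcal G)$. It remains to show that $\mathcal F/\kt_X$ and $\mathcal G/\mathcal F$ have no nonzero global sections.

A logarithmic vector field on $\bar X$ descends to $X$ if and only if its restriction to the normalisation $\bar D^\nu$ is invariant under the gluing involution. This is immediate for $xy=0$, and it follows everywhere because $\kt_X$ is $S_2$. So $\mathcal F/\kt_X$ embeds in the direct image of the sheaf of vector fields on $\bar D^\nu$ vanishing over the nodes of $\bar D$. By adjunction that sheaf is the pullback of $\omega_X^{-1}$, which has no sections.

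The inclusion $\kt_{\bar X}(-\log\bar D)\subset\nu^*(L_1^{-1}\oplus L_2^{-1})$ is an isomorphism outside the curves $\bar R_j=\nu^*R_j$. Along $\bar R_j$ its first component is surjective and its determinant vanishes to order $e_j-1$. So its cokernel is the sum of the restrictions of $\nu^*L_2^{-1}$ to the divisors $(e_j-1)\bar R_j$. These are filtered by the line bundles
\[
\nu^*L_2^{-1}(-k\bar R_j)|_{\bar R_j},\qquad0\leq k\leq e_j-2 .
\]
On $R_j$ we have $e_jR_j\equiv-L_2$. The displayed bundle is thus numerically $-(1-k/e_j)\nu^*L_2$, which is negative on every component of $\bar R_j$. Hence $H^0(\mathcal G/\mathcal F)=0$.
\end{proof}

\begin{theo}\label{untwisted}
Let $S$ be a very simple Kodaira fibration, and let $X$ be the central fibre of an untwisted degeneration of surfaces in $\N_S$. Then the moduli stack of stable surfaces is smooth of dimension $d_S$ at $X$. In particular, $\Nbar_S$ contains a neighbourhood of $X$ in $\Mbar$.
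\end{theo}

\begin{proof}
Pullback along the finite \'etale map $R_j\to C_0$ is injective on $\T^1$, as the trace shows. So the conditions in Proposition \ref{tangent} say that $\xi_1=\sigma^*\xi_2$ for all $\sigma\in\ks$. Since $\mathrm{id}\in\ks$, we obtain an embedding $\T^1_X\subset(\T^1_{C_0})^H$.

The spaces $\T^1_{C_t}$ form a vector bundle over $\Delta$ with an action of $H$, so $(\T^1_{C_0})^H$ has dimension $d_S$. On the other hand the stack has dimension at least $d_S$ at $X$, because $X\in\Nbar_S$.
\end{proof}

\subsection{Untwisting by an \'etale cover}
We use covers which unwind all simple closed curves, as Looijenga \cite{Loo} does in his construction of smooth covers of $\overline M_g$.

\begin{lem}\label{unwind}
Let $C$ be a smooth curve of genus at least $2$ and let $N\geq1$. There is a finite characteristic quotient $Q$ of $\pi_1(C)$ in which every essential simple closed curve has order divisible by $N$.
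\end{lem}

\begin{proof}
The group $\pi_1(C)$ is residually free \cite{Bau}, hence residually a finite $p$-group for every prime $p$. If $a\neq1$, then $a^{p^{k-1}}$ survives in a finite $p$-group, in which the order of $a$ is divisible by $p^k$. Taking products, we find one finite quotient that works for representatives of the finitely many $\Aut(\pi_1(C))$-orbits of essential simple closed curves. Replace its kernel by a characteristic subgroup of finite index contained in it.
\end{proof}

\begin{prop}\label{cover}
Let $\psi\colon S\to C\times C$ be very simple and surjective on fundamental groups, with monodromy group of order $N$. Let $C'\to C$ be the cover with group $Q$ as in Lemma \ref{unwind}. Then $S'=S\times_{C\times C}(C'\times C')$ is very simple, and every degeneration of surfaces in $\N_{S'}$ is untwisted.
\end{prop}

\begin{proof}
The surface $S'$ is connected and $\pi_1(S')\to\pi_1(C'\times C')$ is onto. So its two smooth maps to $C'$ have connected fibres. All automorphisms of $C$ lift to $C'$, and the branch curve of $S'$ consists of the graphs of all lifts of elements of $\ks$. Hence $S'$ is very simple, and its group $H'$ is an extension of $H$ by $Q$.

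Consider a degeneration in $\N_{S'}$, with the notation of Section \ref{verysimple} marked by primes. Then $\kc=\kc'/Q$ is a family of stable curves with an action of $H$. The cover $X'_t\to C'_t\times C'_t$ is the pullback of a cover of $C_t\times C_t$ with monodromy group of order $N$.

At a node, the map $\kc'\to\kc$ is $(x,y)\mapsto(x^k,y^k)$, where $k$ is the order in $Q$ of the vanishing cycle of $\kc$. Thus $N$ divides $k$. The product map lifts to a finite morphism $\ky'\to\ky$, which raises each of the three coordinates in the charts \eqref{charts} to the power $k$. The preimage of $\kb$ is $\kb'$.

Let $y'$ be a singular point of $Y'_0$ outside $\kb'$, with image $y$. The Milnor fibres at $y'$ and $y$ are homotopy equivalent to tori. By the formulas just given, the fundamental group of the first maps into the $N$th powers in the fundamental group of the second. So it acts trivially on the sheets of the cover.

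The local fundamental group of $\ky'\setminus Y'_0$ at $y'$ is generated by this group and a meridian of a branch of $Y'_0$. The meridian acts trivially because $\hat X'_0$ is reduced. Hence $\hat\kx'\to\ky'$ is \'etale over $y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\psi\colon S\to C_1\times C_2$ be double \'etale, and write $C_i=\IH/\Gamma_i$. The preimage of $B$ in $\IH\times\IH$ is the union of the graphs of the elements of a set $\Xi\subset\mathrm{PSL}_2(\IR)$ with $\Gamma_2\Xi\Gamma_1=\Xi$. We may assume that $1\in\Xi$. Then the group $\Lambda$ generated by $\Xi$ contains $\Gamma_1$ and $\Gamma_2$.

Suppose that $\Lambda$ is not discrete. The Lie algebra of its closure is nonzero and normalised by the Zariski dense group $\Gamma_1$, so $\Lambda$ is dense. Represent a pair $(\xi_1,\xi_2)$ as in Proposition \ref{tangent} by harmonic Beltrami differentials $\beta_1,\beta_2$ on $\IH$. Harmonicity is preserved by \'etale pullback, so $\beta_1=\gamma^*\beta_2$ for all $\gamma\in\Xi$. Hence $\beta_1=\beta_2$ is invariant under $\mathrm{PSL}_2(\IR)$, and therefore zero. Thus $\T^1_S=0$, and we take $S'=S$.

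Suppose that $\Lambda$ is discrete. Then the $\Gamma_i$ have finite index in $\Lambda$, and $\psi_*\pi_1(S)$ has finite index in $\Gamma_1\times\Gamma_2$. Choose a normal subgroup $\Gamma\subset\Lambda$ of finite index with $\Gamma\times\Gamma\subset\psi_*\pi_1(S)$, and put $C=\IH/\Gamma$. The preimage of $\Gamma\times\Gamma$ defines an \'etale cover of $S$ with a finite map to $C\times C$. This map is surjective on fundamental groups, and it is branched along disjoint graphs of elements of $\Lambda/\Gamma$. So it is a very simple Kodaira fibration.

Apply Proposition \ref{cover} to it to obtain $S'$. By Theorem \ref{untwisted} the moduli stack is smooth at every point of $\Nbar_{S'}$, and $\Nbar_{S'}$ is open in $\Mbar$.
\end{proof}

\section{Components which meet}\label{examples}

\subsection{A degeneration of double covers}\label{setup}
Let $G_0$ be the union of two copies of $\IP^1$ meeting in three points, and let $G_t$ be a smoothing. It has genus $2$. Orient the vanishing cycles so that $a_1+a_2+a_3=0$ in homology. Let $\kc\to\Delta$ be the \'etale cover of this family with group $H=H_1(G_0,\IZ/2)\cong(\IZ/2)^2$. The curves $C_t$ have genus $5$. The curve $C_0$ has eight rational components, and its dual graph is the edge graph of a cube.

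Take $\ks=H$, so that $B_t$ is the preimage of the diagonal of $G_t\times G_t$. The subgroup $H^1(G_0,\IZ)\subset H^1(G_t,\IZ)$ is a Lagrangian direct summand, and its elements become divisible by $2$ on $C_t$. So does the class of a point. In a suitable K\"unneth decomposition of the diagonal, each term has one of these classes as a factor. Hence $B_t$ is divisible by $2$ in cohomology, and therefore in the Picard group.

There are thus double covers $S\to C_t\times C_t$ branched exactly along $B_t$. They correspond to classes $\rho\in H^1(C_t\times C_t\setminus B_t,\IZ/2)$, which form a torsor under $H^1(C_t\times C_t,\IZ/2)$. On $C_t\times C_t$ we have $K^2=128$, $K\cdot B_t=64$ and $B_t^2=-32$. This gives
\[
K_S^2=368,\qquad e(S)=160 .
\]
So each $S$ is a very simple Kodaira fibration. After base change it extends to a family over $\Delta^*$, and by Proposition \ref{model} the stable model is a double cover $\psi\colon\kx\to\ky$.

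\begin{rem}\label{error}
None of these degenerations is untwisted. Indeed $H$ acts freely on $C_0$, so each curve $E$ meets $\kb$ exactly once, and a double cover of $\IP^1$ cannot have exactly one branch point. In the next subsection the normalisation of $X_0$ is even singular. The structure theorem of \cite[\S2.3]{Rol}, on which the deformation theory of \cite[\S3.2]{Rol} rests, should therefore be restricted to untwisted degenerations.
\end{rem}

\subsection{A deformation which is not smoothable}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Choose components $P$ and $P'$ of $C_0$ lying over different components of $G_0$. In the charts \eqref{charts}, the strict transform of $P\times P'$ is $\lambda=0$ or $\lambda=\infty$. So $P\times P'$ is a component of $Y_0$, and it is disjoint from $\kb$.

A cube minus a vertex is connected. Hence $H^1(C_t,\IZ/2)$ surjects onto the first cohomology of the pair of pants corresponding to $P$, and likewise for $P'$. We can therefore choose $\rho$ so that its restriction to the product of these two pairs of pants is nonzero on both factors. A nonzero class on a pair of pants is nonzero on exactly two boundary circles. On $P$ and on $P'$, place the two corresponding nodes at $0$ and $\infty$, and the third node at $1$.

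Since $\psi$ is locally toric, the component $V$ of $X_0$ over $P\times P'$ is normal. It meets the union $X'$ of the other components in a reduced curve $D$, the preimage of the six boundary lines. Using homogeneous coordinates on $P$ and $P'$, we have in the total space of $\ko(1,1)$
\[
V=\{z^2=x_0x_1y_0y_1\},\qquad D=V\cap\{zw=0\},
\]
where $w=(x_0-x_1)(y_0-y_1)$. The surface $V$ has four nodes, all on $D$, and $e(V)=4$. Consider the pencil
\[
V_s=\{z^2+szw=x_0x_1y_0y_1\},
\]
all of whose members contain $D$. The surface $V_s$ is the double cover of $\IP^1\times\IP^1$ branched along $s^2w^2+4x_0x_1y_0y_1=0$. The curve $x_0x_1y_0y_1=0$ is smooth at the base points of this pencil of curves. By Bertini's theorem the branch curve is thus a smooth elliptic curve for small $s\neq0$. So $V_s$ is smooth and $e(V_s)=8$.

Glue the total space $\mathcal V$ of the family $V_s$ to the constant family with fibre $X'$, along the constant family with fibre $D$. The structure sheaf of the result is the kernel of a surjection of sheaves that are flat over the $s$-line. We therefore obtain a flat proper family with fibres
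\[
Z_s=V_s\cup_DX',\qquad Z_0=X_0 .
\]
The surface $X_0$ is Gorenstein along $V$, because $K_{\kx/\Delta}=L_1+L_2$ there. So for small $s$ the new family is Gorenstein along $\mathcal V$. Outside $\mathcal V$ it is a product. Its relative canonical divisor is thus $\IQ$-Cartier, and it is a family of stable surfaces near $s=0$.

For small $s\neq0$, Proposition \ref{limit}(ii) applied to $X_0$ gives
\[
e(Z_s^{\reg})=e(X_0^{\reg})+e(V_s)-e(V)=164,
\]
whereas $12\chi(\ko_{Z_s})-K_{Z_s}^2=160$. By the same proposition, $Z_s$ is not a limit of Kodaira fibrations. By Theorem \ref{A} it does not lie in $\Msm$. Any irreducible component of $\Mbar$ containing the curve $\{Z_s\}$ has the required property.
\end{proof}

\subsection{Many components with a common limit}
We now change the gluing of a cover along curves where it ramifies. The same mechanism makes spaces of admissible covers of curves non-normal; see \cite{ACV}. To distinguish the resulting surfaces we need a numerical observation.

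\begin{lem}\label{two}
A surface with three distinct Kodaira fibrations satisfies $2K^2\geq5e$.
\end{lem}

\begin{proof}
Let $L_1,L_2,L_3$ be the pullbacks of the canonical classes of the bases. Then $L_i^2=0$ and $K\cdot L_i=e$. The classes $L_i$ and $K-L_i$ are nef, and $K-L_i-L_j$ is effective for $i\neq j$. From $(K-L_i)\cdot(K-L_i-L_j)\geq0$ we get $L_i\cdot L_j\geq3e-K^2$. Hence
\[
0\leq L_3\cdot(K-L_1-L_2)\leq e-2(3e-K^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Let $m=3^n$ and $A=\IZ/m$. Choose $u\in H^1(G_t,A)$ with $u(a_1)=u(a_2)=1$, so that $u(a_3)=-2$. Let $\theta\in H^1(G_0,A)\subset H^1(G_t,A)$ be Poincar\'e dual to $a_1$. We use the same letters for the pullbacks to $C_t$. Fix $\rho$ as in Section \ref{setup}. For $k\in A$, let $S_k\to C_t\times C_t$ be the cover with group $\IZ/2\times A\cong\IZ/2m$ defined by
\[
\bigl(\rho,\ \mathrm{pr}_1^*u+\mathrm{pr}_2^*(u+k\theta)\bigr).
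\]
The cycle $a_1$ lifts to $C_t$, and both $u$ and $u+k\theta$ take the value $1$ on it. So both projections have connected fibres. Thus $S_k$ is a very simple Kodaira fibration with $K^2=368m$ and $e=160m$.

\emph{The components are distinct.}
By Lemma \ref{two}, a surface in $\N_{S_k}$ has exactly two Kodaira fibrations. It therefore determines its map to a product of curves, up to the order of the factors. The quotient by the involution in the Galois group is an \'etale cover of the product, of degree $m$. It is given by a pair of classes $(u_1,u_2)$ with coefficients in $A$, determined up to a common unit. Identify the two factors by any component of the branch curve. As $u$ and $\theta$ are $H$-invariant, we find that, up to a unit,
\[
u_1\cup u_2=\int_{C_t}u\cup(u+k\theta)=\pm4k .
\]
So the ideal $kA$ is an invariant of $\N_{S_k}$. The values $k=1,3,\dots,3^{n-1}$ give $n$ distinct components.

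\emph{The limits coincide.}
Let $\psi\colon\kx\to\ky$ be the stable model for $k=0$. The stabiliser of a point over $y\in Y_0$ is the image of the local fundamental group of $\ky\setminus(Y_0\cup\kb)$ at $y$. If $y$ is a singular point of $Y_0$, this group contains the vanishing loop of a double curve. Up to sign, the image of such a loop in $G_t\times G_t$ is $(a_i,0)$ or $(0,a_i)$, or $(a_i,a_i)$ for a curve $E$. Its monodromy has $A$-component $u(a_i)$ or $2u(a_i)$, which generates $A$. Since $m$ is odd, the stabiliser contains $A$. Thus $A$ fixes $\psi^{-1}(\operatorname{Sing}Y_0)$ pointwise.

The class $k\,\mathrm{pr}_2^*\theta$ defines an \'etale $A$-torsor over the whole of $\ky$. Let $\kx^{(k)}\to\ky$ be the twist of $\kx$ by this torsor. It is normal, its central fibre is reduced, and its fibre over $t$ is $S_k$. So it is the stable model, by Proposition \ref{model}.

The torsor is trivial over the normalisation of $Y_0$, because $\theta$ comes from the dual graph of $G_0$. A trivialisation gives an isomorphism between the normalisations of $X_0$ and $X_0^{(k)}$. Near a point of $Y_0$, identify the two covers by a local trivialisation of the torsor on $Y_0$. Over each local branch of $Y_0$, our isomorphism is then given by an element of $A$. All these elements act trivially over $\operatorname{Sing}Y_0$. So the isomorphism descends to a homeomorphism $X_0\to X_0^{(k)}$. Both surfaces are seminormal, so this is an isomorphism. Hence $X_0\in\Nbar_{S_k}$ for every $k$.
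\end{proof}

\begin{rem}
We have not determined the full deformation space of a twisted degeneration. By Theorem \ref{A}, any branch of it which does not come from Kodaira fibrations consists of non-normal surfaces. It would be interesting to know whether all such branches come from deforming singular points of the normalisation, as in the proof of Theorem \ref{C}(i).
\end{rem}

\end{document}
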